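# Critical Chiral Random Matrix Model with Dynamical Quarks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the critical chiral random matrix model of García-García and Verbaarschot for any number of flavors $N_f$, any quark masses and any topological charge. All microscopic correlation functions are obtained from the ensemble of fixed matrix size $n$, with no expansion in the coupling $h$. For $N_f\ge1$ the chiral condensate vanishes in the chiral limit at every fixed $h>0$. The model has a phase transition at $N_fh\log n=1$. Below it we find the massive chiral Gaussian Unitary Ensemble with condensate $\Sigma\sqrt{1-N_fh\log n}$, and above it the smallest eigenvalues form a Poisson process. In the critical window the correlations are given by a new kernel, the Green's function of a differential operator of order $2N_f$. Its number variance grows as $L/(4N_f\log L)$.

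## 1. Introduction

In the phase with broken chiral symmetry, the low-lying QCD Dirac spectrum is described by the chiral Gaussian Unitary Ensemble (chGUE) [1], including its dependence on the sea quark masses [2,3]. The fermion determinant has a modest effect in this description. It displaces the eigenvalues by a few level spacings and leaves the condensate unchanged, because the spectrum is rigid. This raises the question of what the determinant does to a spectrum that can be compressed.

Such spectra occur at a localization transition, where the number variance grows linearly. Lattice simulations suggest that the mobility edge of the Dirac operator reaches the origin near the chiral transition [4,5]. A solvable model with linear number variance was introduced by Moshe, Neuberger and Shapiro [6], and its chiral version was constructed by García-García and Verbaarschot [7]. They derived the joint eigenvalue distribution for all $N_f$, but solved only the quenched case, semiclassically and in the grand canonical ensemble. They found critical statistics at fixed coupling $h$, with a slope $h/4$ of the number variance for small $h$.

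The quenched problem is now well understood. The nonchiral model was analyzed in [8,9], and rigorously at fixed particle number in [10]. The kernel of [7] reappeared for fermions near a hard wall [11] and is known as the finite-temperature Bessel kernel. Its gap probabilities satisfy integrable equations [12], and their asymptotics was studied in [13,14].

To our knowledge the model has not been solved with the fermion determinant included. The kernel is not a projection, so the masses cannot be inserted by Christoffel's formula as for the chGUE. The determinant also fails to commute with the Boltzmann factor of the Fermi gas. In the opposite limit of independent eigenvalues it simply suppresses the density, a mechanism familiar from the dilute instanton gas [15].

In this article we obtain the microscopic limit for arbitrary $N_f$. It is governed by a single polynomial, the product of the fugacity and the one-particle fermion determinant. According to whether this polynomial diverges, converges or vanishes, we find the massive chGUE, a family of critical kernels, or Poisson statistics. The kernel of [7,11] is the special case of a constant polynomial.

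The model is defined in section 2. In section 3 we bound its correlation functions by those of a grand canonical Fermi gas and determine the fugacity. The three limits are derived in section 4 and applied to the chiral phase transition in section 5. The partition function and the number variance of the critical ensemble are calculated in section 6, and section 7 contains our conclusions.

## 2. Definition of the Model

The partition function is

$$
Z=\int dW\prod_{f=1}^{N_f}\det(D+m_f)\,e^{-\frac{\Sigma^2}{4h}{\rm Tr}D^\dagger D}\int d\mathcal U\,e^{-\frac{\Sigma^2hn^2}{4}{\rm Tr}[D,\mathcal U][D,\mathcal U]^\dagger},\qquad D=\begin{pmatrix}0&iW\\ iW^\dagger&0\end{pmatrix}.\tag{1}
$$

Here $W$ is a complex $n\times(n+\nu)$ matrix with $\nu\ge0$, and $\mathcal U$ is integrated over $U(n)\times U(n+\nu)$. In [7] the second coupling is written with $(2n+\nu)^2$ in place of $n^2$. The two conventions differ by a redefinition of $h$ and $\Sigma$, and ours gives the formulas of section 4 of that paper. We omit the factor $\prod_fm_f^\nu$, so that massless quarks are allowed.

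As shown in [7], the singular values of $W$ have a joint density proportional to

$$
\prod_{j,f}(\lambda_j^2+m_f^2)\ \det_{i,j}\Big[\sqrt{\lambda_i\lambda_j}\,e^{-\left(\frac{\Sigma^2}{4h}+\frac{h\Sigma^2n^2}{2}\right)(\lambda_i^2+\lambda_j^2)}I_\nu(h\Sigma^2n^2\lambda_i\lambda_j)\Big].\tag{2}
$$

We introduce the variables

$$
\sinh\epsilon=\frac1{2hn},\qquad \tau=4n\epsilon,\qquad a^2=\frac{n\Sigma^2\cosh\epsilon}{\epsilon},\qquad x=a\lambda,\qquad \mu_f=am_f,\tag{3}
$$

and the operators on $L^2(0,\infty)$

$$
B=-\partial_x^2+\frac{4\nu^2-1}{4x^2},\qquad H_\epsilon=B+\epsilon^2x^2.\tag{4}
$$

We identify $\phi(x)$ with the radial function $x^{-\nu-1/2}\phi(x)$ on $\mathbb R^d$, where $d=2\nu+2$. Then $B=-\Delta$, which fixes the boundary condition at $x=0$. The Fourier transform becomes the unitary Hankel transform $\hat\phi(k)=\int_0^\infty\mathcal J(kx)\phi(x)dx$, with the bounded kernel $\mathcal J(t)=\sqrt tJ_\nu(t)$.

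The eigenfunctions of $H_\epsilon$ are Laguerre functions, with energies $E_j=\epsilon(4j+2\nu+2)$. The Hille–Hardy formula gives

$$
e^{-tH_\epsilon}(x,y)=b_t\sqrt{xy}\,I_\nu(b_txy)\,e^{-\frac12b_t\cosh(2\epsilon t)(x^2+y^2)},\qquad b_t=\frac{\epsilon}{\sinh2\epsilon t}.\tag{5}
$$

With $G=e^{-H_\epsilon}$, the density (2) is therefore

$$
P_n(x_1,\dots,x_n)\propto\prod_jw(x_j)\,\det_{i,j}G(x_i,x_j),\qquad w(x)=\prod_f(x^2+\mu_f^2).\tag{6}
$$

Its $r$-point correlation functions are denoted by $\rho_r^{(n)}$.

We take $n\to\infty$ at fixed $N_f$, $\nu$ and $\Sigma$. The other parameters may depend on $n$, subject only to

$$
h\ \text{and}\ m_f\ \text{bounded},\qquad hn\to\infty.\tag{7}
$$

Then $\epsilon\to0$ and $\tau$ is bounded away from zero. Up to factors $1+O(\epsilon^2)$ we have $\tau=2/h$ and $a^2=2hn^2\Sigma^2$. Below, $c$ and $C$ are positive constants independent of $n$.

## 3. Fermi-Gas Representation of the Unquenched Model

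In this section we reduce the correlation functions of (6) to a variational problem with a known fugacity.

### 3.1 The Kernel

For a fugacity $z$ we set $p=zw$, $A=p^{1/2}G^{1/2}$ and $\Lambda=AA^\dagger$. The operator $\Lambda$ is positive and of trace class, with eigenvalues $\ell_1\ge\ell_2\ge\cdots$. The grand canonical ensemble gives $N$ particles the weight $\det\Lambda(x_i,x_j)/N!$. By Macchi's theorem [16] its correlation functions are

$$
\rho_r^z=\det_{i,j\le r}K(x_i,x_j),\qquad K=F(\Lambda),\qquad F(\ell)=\frac{\ell}{1+\ell}.\tag{8}
$$

The particle number has the distribution ${\rm Prob}_z(N)=e_N(\Lambda)/\det(1+\Lambda)$, where $e_N$ is the elementary symmetric function of the $\ell_j$. It is thus a sum of independent Bernoulli variables with means $F(\ell_j)$, and its variance is at most its mean.

Since $K=A(1+A^\dagger A)^{-1}A^\dagger$, we have, with $g_x=G^{1/2}(x,\cdot)$,

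$$
K(x,y)=\sqrt{p(x)p(y)}\,R(x,y),\qquad R(x,y)=\langle g_x,(1+A^\dagger A)^{-1}g_y\rangle.\tag{9}
$$

Consider the quadratic form on real functions

$$
Q(\phi)=\int_0^\infty p\,\phi^2dx+\langle\phi,e^{H_\epsilon}\phi\rangle.\tag{10}
$$

For $\phi=G^{1/2}\psi$ we have $Q(\phi)=\langle\psi,(1+A^\dagger A)\psi\rangle$ and $\phi(x)=\langle g_x,\psi\rangle$. Hence $R$ is the reproducing kernel of $Q$, that is, $Q(R(\cdot,x),\phi)=\phi(x)$. Equivalently, for real $\alpha_i$,

$$
\sum_{i,j}\alpha_i\alpha_jR(x_i,x_j)=\max_\phi\Big[2\sum_i\alpha_i\phi(x_i)-Q(\phi)\Big].\tag{11}
$$

From $0\le1-(1+A^\dagger A)^{-1}\le A^\dagger A$ we also see that $G-R$ is a positive semidefinite kernel with

$$
0\le G(x,x)-R(x,x)\le\int_0^\infty p(y)G(x,y)^2dy.\tag{12}
$$

### 3.2 Canonical and Grand Canonical Ensembles

The equivalence of the two ensembles has been established in related settings in [10,17]. Here we use monotonicity in the particle number. For discrete determinantal measures this property is known from [18], and we give a direct derivation.

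We keep $\Lambda$ fixed and consider the ensemble of exactly $N$ particles. Choose $x_1,\dots,x_r$ with $\det\Lambda(x_i,x_j)>0$, since otherwise all correlation functions vanish at these points. Let $\Lambda'$ be the Schur complement of the kernel $\Lambda$ with respect to these points. Integration over the other particles gives

$$
\rho_r^{(N)}=\det_{i,j\le r}\Lambda(x_i,x_j)\ \frac{e_{N-r}(\Lambda')}{e_N(\Lambda)}.\tag{13}
$$

The difference $\Lambda-\Lambda'$ is positive and has rank at most $r$. The eigenvalues of $\Lambda'$ therefore satisfy $\ell_{j+r}\le\ell_j'\le\ell_j$.

The ratio $e_{N+1}/e_N$ increases with each of its arguments. Indeed, its derivative has the sign of $e_N^2-e_{N+1}e_{N-1}$ evaluated on the other arguments, and this is nonnegative by Newton's inequality. Sending $\ell_1,\dots,\ell_r$ to infinity and raising $\ell_{j+r}$ to $\ell_j'$, we obtain

$$
\frac{e_{N+1}(\Lambda)}{e_N(\Lambda)}\le\frac{e_{N+1-r}(\Lambda')}{e_{N-r}(\Lambda')}.
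$$

Thus $\rho_r^{(N)}$ increases with $N$ at every point.

We apply this to $\rho_r^z=\sum_N{\rm Prob}_z(N)\rho_r^{(N)}$. The terms with $N\ge n$ add up to at least ${\rm Prob}_z(N\ge n)\rho_r^{(n)}$. The terms with $N\le n$ add up to at most $\rho_r^{(n)}$, and by (13) their sum equals $\rho_r^z\sum_{j\le n-r}e_j(\Lambda')/\det(1+\Lambda')$. Because $\ell_j'\le\ell_j$, the factor multiplying $\rho_r^z$ is at least ${\rm Prob}_z(N\le n-r)$. For any two fugacities $z_\pm$ we conclude that

$$
{\rm Prob}_{z_-}(N\le n-r)\,\rho_r^{z_-}\ \le\ \rho_r^{(n)}\ \le\ \frac{\rho_r^{z_+}}{{\rm Prob}_{z_+}(N\ge n)}.\tag{14}
$$

### 3.3 The Fugacity

To use (14) we need the mean particle number. We write $p(x)=\zeta v(\epsilon^2x^2)$ with

$$
\zeta=z\epsilon^{-2N_f},\qquad v(y)=\prod_f(y+M_f^2),\qquad M_f^2=\tfrac14\tau\Sigma^2m_f^2\cosh\epsilon.\tag{15}
$$

Let $\langle\cdot\rangle_\theta$ be the average over $0<\theta<\pi/2$, and define

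$$
\mathcal N(\zeta)=\Big\langle\int_0^\infty dE\,F\big(\zeta v(E\sin^2\theta)e^{-E}\big)\Big\rangle_\theta.\tag{16}
$$

We will show that, uniformly for $\log\zeta\le C\tau$,

$$
4\epsilon\langle N\rangle_z=\mathcal N(\zeta)+O(\tau\epsilon^{1/9}).\tag{17}
$$

The method is the local Toeplitz approximation, which goes back to Kac, Murdock and Szegő [19].

We have $\langle N\rangle_z={\rm Tr}\,F(\zeta G^{1/2}v(Y)G^{1/2})$ with $Y=\epsilon^2x^2$. In the Laguerre basis $G$ is diagonal and $Y$ is tridiagonal, with $Y_{jj}=E_j/2$ and $Y_{j,j+1}=-E_j/4+O(\epsilon)$. Divide the levels into blocks of length $b=\lceil\epsilon^{-1/2}\rceil$ up to the energy $E_*=C_1\tau+2\log(1/\epsilon)$, rounded up to a multiple of $4\epsilon b$. The remaining levels form one infinite block.

First we delete the elements of $Y$ that connect different blocks. Each cut changes $v(Y)$ by a matrix of rank at most $2N_f$. By interlacing, the trace changes by at most the total rank. This contributes $O(E_*/b)$ to (17).

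For the infinite block we use $F(\ell)\le\ell$. Its contribution to (17) is $O(\zeta v(E_*)e^{-E_*})$, which is $O(\epsilon)$ for large $C_1$. The same bound holds for the part $E>E_*$ of (16).

Each finite block corresponds to an energy interval of length $4\epsilon b$. For $E$ in this interval, the block of $Y$ differs in norm by $O(\sqrt\epsilon)$ from the tridiagonal Toeplitz matrix with entries $E/2$ and $-E/4$. The latter has eigenvalues $E\sin^2(\pi l/(2b+2))$, with $l=1,\dots,b$. The $l$-th eigenvalue $y\ge0$ of the block therefore obeys

$$
|y-E\sin^2\theta|\le C(1+E)\sqrt\epsilon\qquad\text{for}\qquad\frac{\pi(l-1)}{2b}\le\theta\le\frac{\pi l}{2b}.
$$

This cell in the $(E,\theta)$ plane has measure $4\epsilon$ in (16). By the min-max principle, the corresponding argument of $F$ in the trace is $\zeta v(y)e^{-E+O(\sqrt\epsilon)}$.

Now $|F(\ell)-F(\ell')|\le\min(1,|\log(\ell/\ell')|)$ and $|\log(v(y)/v(y'))|\le N_f|\log(y/y')|$. The error in the integrand of (16) is thus at most

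$$
C\sqrt\epsilon+C\min\Big(1,\frac{(1+E)\sqrt\epsilon}{E\sin^2\theta}\Big)\le C\epsilon^{1/8}\Big(\frac{1+E}{E\sin^2\theta}\Big)^{1/4}.
$$

Its integral over $E<E_*$ is $O(E_*\epsilon^{1/8})$, and (17) follows.

The function $\mathcal N$ increases continuously from $0$ to $\infty$. We can therefore define the fugacity $z_n$ and the polynomial $p_n$ by

$$
\boxed{\ \mathcal N(\zeta_n)=\tau,\qquad z_n=\zeta_n\epsilon^{2N_f},\qquad p_n(x)=z_n\prod_f(x^2+\mu_f^2).\ }\tag{18}
$$

For bounded $\tau$, the solution $\zeta_n$ stays between two positive constants. This is because $\mathcal N(\zeta)\le C\zeta$, while $\mathcal N$ is at least as large as for massless quarks.

For $\tau\to\infty$ the equation can be solved explicitly. Put $\log\zeta=\tau-\langle\log v(\tau\sin^2\theta)\rangle_\theta+t$ with $t$ fixed. The regions $E<1/\tau$ and $\sin\theta<\tau^{-2}$ contribute $O(1/\tau)$ to (16). Elsewhere the logarithm of the argument of $F$ is $\tau-E+O(\log(\tau+E))$. In the window $|E-\tau|\le\sqrt\tau$ it equals $E_\theta-E+O(\tau^{-1/2})$, where $E_\theta=\log[\zeta v(\tau\sin^2\theta)]$. The integral over $E$ is thus $E_\theta+o(1)$, so that $\mathcal N=\tau+t+o(1)$. Using

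$$
\langle\log(\tau\sin^2\theta+M^2)\rangle_\theta=\log(\tau/4)+2\,{\rm arcsinh}(M/\sqrt\tau)
$$

we find

$$
\log z_n=\tau-N_f\log\frac{4n^2}{\tau}-2\sum_f{\rm arcsinh}\frac{m_f\Sigma}{2}+o(1).\tag{19}
$$

We now choose $z_\pm=z_ne^{\pm\delta_n}$ with $\delta_n=\tau\epsilon^{1/10}$. Between these two fugacities we have $c\le\zeta\le e^{C\tau}$. The integrand of (16) satisfies $-\partial_EF\le F(1-F)=\zeta\partial_\zeta F$. Integration over $E>1$ gives

$$
\zeta\mathcal N'(\zeta)\ge\big\langle F(\zeta e^{-1}\sin^{2N_f}\theta)\big\rangle_\theta\ge c.
$$

Together with (17) this yields $\pm(\langle N\rangle_{z_\pm}-n)\ge cn\epsilon^{1/10}\ge cn^{9/10}$. By Chebyshev's inequality both probabilities in (14) tend to one, and

$$
(1-o(1))\,\rho_r^{z_-}\le\rho_r^{(n)}\le(1+o(1))\,\rho_r^{z_+}.\tag{20}
$$

Both bounds are uniform in the positions, and the upper bound is also uniform in $r$.

Finally, the shift $\delta_n$ is small. If $\tau\le\log^2n$, then $\delta_n\to0$. Otherwise (19) gives $\log p_n(1)\ge\tau/2$ for large $n$. In both cases

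$$
\delta_n=o\big(\max[1,\log p_n(1)]\big).\tag{21}
$$

## 4. The Microscopic Limit

The polynomial $p_n$ has nonnegative coefficients. After passing to a subsequence, it therefore converges to a nonzero polynomial, or $p_n(1)\to\infty$, or $p_n(1)\to0$. In this section we calculate the limit in all three cases.

### 4.1 Convergence of the Kernel

The first two cases follow from one argument. It combines the variational approach to reproducing kernels, used by Lubinsky for orthogonal polynomials [20], with the convergence of quadratic forms in the sense of Mosco [21].

Let $q_n\to q\ne0$ be even polynomials of bounded degree with nonnegative coefficients. Let $H_n=B+\omega_n^2x^2$ with $\omega_n\to0$. We consider

$$
Q_n(\phi)=\int q_n\phi^2+\langle\phi,V_n(H_n)\phi\rangle,\qquad Q(\phi)=\int q\phi^2+\langle\phi,V(B)\phi\rangle.\tag{22}
$$

The functions $V_n$ are nondecreasing, take values in $[0,\infty]$, and satisfy $V_n(E)\ge E-2$. There are two cases:

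* **(A)** $V_n(E)=V(E)=e^E$.
* **(B)** $V_n(E)\to0$ for $E<1$ and $V_n(E)\to\infty$ for $E>1$. Here $V=0$ on $[0,1]$ and $V=\infty$ elsewhere.

We show that the reproducing kernels of $Q_n$ are uniformly bounded and converge pointwise to that of $Q$.

Write $\|\phi\|_B^2=\langle\phi,(1+B)\phi\rangle$. Since $\mathcal J$ is bounded, the Cauchy–Schwarz inequality gives $\|\phi\|_\infty\le C\|\phi\|_B$. From $B\le H_n\le V_n(H_n)+2$ and the monotonicity of $q_n$ we get, for any $s>0$,

$$
\|\phi\|_B^2\le Q_n(\phi)+3\|\phi\|_2^2,\qquad\|\phi\|_2^2\le s\|\phi\|_\infty^2+Q_n(\phi)/q_n(s).
$$

For a small fixed $s$ these inequalities combine to

$$
\|\phi\|_\infty^2+\|\phi\|_B^2\le CQ_n(\phi),\tag{23}
$$

and the same holds for $Q$. This bounds the kernels. It remains to show that the maxima in (11) converge.

For the upper bound, let $\phi_n$ be the maximizers. By (23) a subsequence converges weakly in $\|\cdot\|_B$, and hence pointwise, to some $\phi$. Fatou's lemma gives $\int q\phi^2\le\liminf\int q_n\phi_n^2$.

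The radial Schwartz functions are a common core on which $H_n\to B$. Therefore $g(H_n)\to g(B)$ strongly for every bounded continuous $g$ [22]. Take $g$ of compact support, with $g^2\le e^E$ in case (A) and with support in $(1,\infty)$ in case (B). Then $g^2\le V_n$ for large $n$, and $g(H_n)\phi_n\to g(B)\phi$ weakly. It follows that

$$
\|g(B)\phi\|_2^2\le\liminf\,\langle\phi_n,V_n(H_n)\phi_n\rangle.
$$

The supremum over $g$ gives $Q(\phi)\le\liminf Q_n(\phi_n)$. No limit point of the maxima can thus exceed the maximum for $Q$.

For the lower bound it suffices to consider $\phi$ whose Fourier transform on $\mathbb R^d$ is smooth with compact support, inside the open unit ball in case (B). Indeed, in Fourier space $Q$ is equivalent to a squared Sobolev norm plus $\int V\hat\phi^2$. Such functions are therefore dense, by cutoff and mollification in case (A), and by dilation and mollification in case (B).

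Choose $g\in C_c^\infty(\mathbb R)$ with $g(B)\phi=\phi$, supported below $1$ in case (B), and put $\phi_n=g(H_n)\phi$. Then $\phi_n\to\phi$ in $L^2$. Since $g^2V_n$ converges uniformly, the second term of $Q_n(\phi_n)$ converges to that of $Q(\phi)$.

For the first term we write $\phi_n=\int\tilde g(t)e^{-itH_n}\phi\,dt$, where $\tilde g$ decreases rapidly. Under the oscillator evolution the position operator $\mathbf x$ on $\mathbb R^d$ becomes

$$
\cos(2\omega_nt)\,\mathbf x-i\omega_n^{-1}\sin(2\omega_nt)\,\nabla.
$$

Hence $\|x^Me^{-itH_n}\phi\|_2\le C_M(1+|t|)^M$, and all moments of $\phi_n^2$ are bounded uniformly in $n$. Together with the $L^2$ convergence this gives $\int q_n\phi_n^2\to\int q\phi^2$.

We have shown that $Q_n(\phi_n)\to Q(\phi)$. By (23), $\phi_n\to\phi$ also weakly in $\|\cdot\|_B$, and so pointwise. The maxima in (11) therefore converge, and so do the kernels.

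### 4.2 The Critical Gas

Suppose that $p_n\to p\ne0$. By (21) we have $\delta_n\to0$. Case (A) applies to both sides of (20), with $q_n=e^{\pm\delta_n}p_n$ and $\omega_n=\epsilon$. We obtain our main result,

$$
\boxed{\ \lim_{n\to\infty}\rho_r^{(n)}=\det_{i,j\le r}K_p(x_i,x_j),\qquad K_p=\sqrt p\,R_p\sqrt p,\qquad R_p=\big(p+e^{B}\big)^{-1},\ }\tag{24}
$$

where the sum is defined by the form $Q$. On bounded sets $\rho_r^{(n)}\le2C^r$ by Hadamard's inequality. The gap probabilities and the distributions of individual eigenvalues therefore converge as well. The same remark applies to the two limits below.

In momentum space $x^2$ acts as the Bessel operator. For $p=z\prod_f(x^2+\mu_f^2)$ the reproducing property then reads

$$
\Big[z\prod_f\Big(-\partial_k^2+\frac{4\nu^2-1}{4k^2}+\mu_f^2\Big)+e^{k^2}\Big]\Phi_y(k)=\mathcal J(ky),\qquad R_p(x,y)=\int_0^\infty\mathcal J(kx)\Phi_y(k)\,dk.\tag{25}
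$$

Viewed as an equation for a radial function on $\mathbb R^d$, it has exactly one solution with finite $Q$. For a constant polynomial $p=p_0$ it is algebraic, and we recover the kernel of [7,11],

$$
K_{p_0}(x,y)=\int_0^\infty dk\,F(p_0e^{-k^2})\,\mathcal J(kx)\mathcal J(ky).\tag{26}
$$

### 4.3 The Degenerate Gas

Suppose that $p_n(1)\to\infty$. We set

$$
\kappa_n^2=\log p_n(1),\qquad u=\kappa_nx,\tag{27}
$$

and assume that $\kappa_n\mu_f\to\hat\mu_f\in[0,\infty]$. The kernel $K$ does not change if both terms of (10) are divided by $e^{\pm\delta_n}p_n(1/\kappa_n)$. In the variable $u$ we then obtain (22) with $\omega_n=\epsilon/\kappa_n^2$ and

$$
q_n(u)=\prod_f\frac{u^2+\kappa_n^2\mu_f^2}{1+\kappa_n^2\mu_f^2},\qquad V_n(E)=e^{\kappa_n^2(E-1+o(1))}.
$$

Here we used (21) and $\kappa_n^{-2N_f}\le p_n(1/\kappa_n)/p_n(1)\le1$. This is case (B), so both sides of (20) have the same limit.

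To identify the limit, consider the chGUE of size $n$ with weight $q_n(u)u^{2\nu+1}e^{-u^2/4n}$. Its kernel also arises from (22), with $\omega_n=1/4n$, with $V_n=0$ up to the $n$-th level, and with $V_n=\infty$ above it. The energy of that level tends to one, so this is again case (B) with the same $q$.

Consequently, *all correlation functions of the $u_j$ converge to those of the microscopic chGUE with topological charge $\nu$ and masses $\hat\mu_f$*. They are given explicitly in [2,3]. Flavors with $\hat\mu_f=\infty$ decouple.

### 4.4 The Dilute Gas

Suppose that $p_n(1)\to0$. This requires $N_f\ge1$, and again $\delta_n\to0$. We define a scale $s_n\to\infty$ by

$$
s_np_n(s_n)=2\sqrt\pi,\qquad u=x/s_n,\tag{28}
$$

and assume that $p_n(s_nu)/p_n(s_n)\to q(u)$. Since $p_n(s)\ge\zeta_n(\epsilon s)^{2N_f}$ and $\zeta_n\ge c$, we have $\epsilon s_n\to0$.

The function $\sqrt te^{-t}I_\nu(t)$ is bounded and tends to $1/\sqrt{2\pi}$. From (5) we find $0<G(x,y)\le Ce^{-(x-y)^2/5}$, and $G(s_nu,s_nu)\to1/(2\sqrt\pi)$ for $u>0$. For bounded $u$ the right side of (12) is $O(1/s_n)$, so $R$ can be replaced by $G$.

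The rescaled kernel $s_nK(s_nu,s_nu')$ is thus locally bounded. It tends to $q(u)$ for $u=u'$ and to zero otherwise. By (20), *the $u_j$ converge to a Poisson process with density $q(u)$*.

## 5. The Chiral Phase Transition

We first keep $h$ and the masses $m_f>0$ fixed, which is the scaling of $h$ used in [7]. Then $\zeta_n\to\zeta$, and $p_n$ tends to the constant

$$
p_0=\zeta\prod_f\frac{\Sigma^2m_f^2}{2h}.
$$

The microscopic kernel is (26). The plateau of its spectral density defines a condensate through the Banks–Casher relation [23],

$$
\Sigma(h,m)=\Sigma\sqrt{\frac h2}\int_0^\infty dk\,F(p_0e^{-k^2}).\tag{29}
$$

For $N_f=0$, equation (18) gives $\zeta=e^{2/h}-1$. The Sommerfeld expansion of (29) is then $\Sigma(1-\pi^2h^2/96+\cdots)$, in agreement with [7]. For $N_f\ge1$, on the other hand, $\zeta$ stays finite in the chiral limit, and (29) vanishes like $\prod_fm_f^2$.

The sea quark condensate vanishes too. From (12) and (20) we have $\rho_1^{(n)}(x)\le Cp_n(x)$ for all $x$. The density of the $\lambda_j$ is therefore at most $Cn\prod_f(\lambda^2+m_f^2)$, with $C$ independent of the masses. We use this bound for $\lambda<1$, and for $\lambda>1$ the fact that there are only $n$ eigenvalues. This gives

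$$
\limsup_{n\to\infty}\frac1{2n}\partial_{m_f}\log Z=\limsup_{n\to\infty}\frac1n\Big\langle\sum_j\frac{m_f}{\lambda_j^2+m_f^2}\Big\rangle\le Cm_f.\tag{30}
$$

With dynamical quarks, chiral symmetry is thus unbroken at every fixed $h>0$.

To locate the transition, we take $N_f\ge1$ and $m_f=O(1/n)$, and let $N_fh\log n\to\gamma\in[0,\infty]$. For finite $\gamma$, equation (19) gives $\log z_n=\tau(1-\gamma+o(1))$.

For $\gamma<1$ the gas is degenerate. The variable (27) is $u=2n\Sigma_{\rm eff}\lambda\,(1+o(1))$, and we find the massive chGUE with condensate

$$
\boxed{\ \Sigma_{\rm eff}=\Sigma\sqrt{1-\gamma}.\ }\tag{31}
$$

The scaling $h\sim n^{-1/2}$, proposed in [7] to reproduce the Thouless energy of QCD, belongs to $\gamma=0$.

For $\gamma>1$, which includes fixed $h$, we have $z_n\to0$. The gas is dilute with $q(u)=u^{2N_f}$, and the smallest eigenvalue obeys

$$
{\rm Prob}(u_{\min}>u)\to\exp\Big(-\frac{u^{2N_f+1}}{2N_f+1}\Big).\tag{32}
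$$

At fixed $h$ the fugacity is of order $n^{-2N_f}$. The smallest eigenvalue is then of order $n^{-1/(2N_f+1)}$, compared with $1/n$ in the quenched model.

The critical window between the two phases is

$$
\frac2h=N_f\log(2hn^2)+\log z+o(1),\qquad n\Sigma\sqrt{2h}\;m_f\to\mu_f,\tag{33}
$$

with $z>0$ and $\mu_f\ge0$ fixed. Here $\tau-2/h\to0$, so (19) gives $p_n\to z\prod_f(x^2+\mu_f^2)$. The correlations in this window are those of (24) and (25).

## 6. Properties of the Critical Ensemble

Throughout this section we work in the window (33), with $N_f\ge1$.

### 6.1 The Partition Function

We first need a bound on the number of eigenvalues below $X$. Let $K$ be the kernel (9) at finite $n$, let $\chi$ be the indicator of $(0,X)$, and suppose that $P=p(X)\ge e$.

Lowering $p$ to $P$ outside $(0,X)$ increases $K(x,x)$ inside, by (11). Next let $\tilde G$ be the operator $R$ for the weight $P(1-\chi)$. For the weight $p\chi+P(1-\chi)$, equation (9) with $\tilde G$ in place of $G$ gives ${\rm Tr}\,\chi K={\rm Tr}\,F(\tilde G^{1/2}p\chi\,\tilde G^{1/2})$. This increases when $p$ is raised to $P$. With $F(\ell)\le\ell^{1/\log P}$ and (5) we arrive at

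$$
\int_0^XK(x,x)\,dx\le{\rm Tr}\,\chi F(PG)\le e\,{\rm Tr}\,\chi e^{-H_\epsilon/\log P}\le CX\sqrt{\log P}.\tag{34}
$$

The ratio $Z(\mu)/Z(0)$ is the average of $\prod_j(1+\eta(x_j))$ in the massless ensemble, where $\eta(x)=\prod_f(1+\mu_f^2/x^2)-1$. We expand the product in correlation functions. For large $n$, (20) and Hadamard's inequality give $\rho_r^{(n)}\le2\prod_iK(x_i,x_i)$, with $K$ taken at the fugacity $z_+$.

The function $\eta(x)K(x,x)$ converges pointwise, and by (23) it is uniformly bounded on bounded sets. Its tail is uniformly integrable by (34), because $\eta=O(x^{-2})$. It therefore converges in $L^1$, and the limit can be taken term by term. With $\bar p=zx^{2N_f}$ the result is the Fredholm determinant

$$
\lim_{n\to\infty}\frac{Z(\mu)}{Z(0)}=\det\Big(1+\sqrt{p-\bar p}\;R_{\bar p}\,\sqrt{p-\bar p}\Big).\tag{35}
$$

For one flavor the solution reduces to the radial Schrödinger equation

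$$
\Big[-\partial_k^2+\frac{4\nu^2-1}{4k^2}+\frac{e^{k^2}}z\Big]\psi_j=\xi_j^2\psi_j,\qquad\|\psi_j\|_2=1.\tag{36}
$$

The operator $R_p$ has eigenfunctions $\hat\psi_j$ and eigenvalues $1/[z(\xi_j^2+\mu^2)]$. Hence

$$
K_p(x,y)=\sqrt{(x^2+\mu^2)(y^2+\mu^2)}\sum_j\frac{\hat\psi_j(x)\hat\psi_j(y)}{\xi_j^2+\mu^2},\qquad\lim_{n\to\infty}\frac{Z(\mu)}{Z(0)}=\prod_j\Big(1+\frac{\mu^2}{\xi_j^2}\Big).\tag{37}
$$

The Yang–Lee zeros are thus located at $\mu=\pm i\xi_j$. If the potential $e^{k^2}/z$ is replaced by a hard wall at $k=1$, the $\xi_j$ become the zeros of $J_\nu$. The product is then $\nu!\,(2/\mu)^\nu I_\nu(\mu)$, the Leutwyler–Smilga partition function [24].

### 6.2 Spectral Density and Number Variance

To find the behavior far from the origin, we compare $K_p$ with the kernel (26) at the local fugacity. Fix $x\ge2$ and set

$$
p_0=p(x),\qquad\sigma(k)=F(p_0e^{-k^2}),\qquad K_0(y)=K_{p_0}(y,x).
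$$

We write $O^*$ for bounds that hold up to a power of $\log x$, or of $\log X$ after integration.

Neumann's addition theorem gives

$$
K_0(y)=\frac{\sqrt{xy}}\pi\int_0^\pi S(t)\cos\nu\theta\,d\theta,\qquad S(t)=\int_0^\infty\sigma(k)J_0(kt)\,k\,dk,
$$

with $t^2=(x-y)^2+4xy\sin^2(\theta/2)$. The function $S$ is the two-dimensional Fourier transform of $\sigma$, and every derivative of $\sigma$ has $L^1$ norm $O^*(1)$. Thus $S(t)=O^*((1+t)^{-M-2})$ for every $M$. Since $t\ge|x-y|$ and $t\ge2\sqrt{xy}\,\theta/\pi$, we obtain

$$
K_0(y)=O^*\big((1+|x-y|)^{-M}\big).\tag{38}
$$

Let $\varphi=K_0/p_0-R_p(\cdot,x)$, and let $Q$ be the limiting form with weight $p$. The reproducing properties of the two kernels give

$$
Q(\varphi,\phi)=\int\Big(\frac p{p_0}-1\Big)K_0\,\phi\,dy.
$$

By (23) we have $\int(1+p)\phi^2\le CQ(\phi)$. Taking $\phi=\varphi$, we find

$$
Q(\varphi)\le C\int\frac{(p/p_0-1)^2K_0^2}{1+p}\,dy=O^*\Big(\frac1{p_0x^2}\Big).
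$$

In the last step we used that $p(y)\ge cp_0$ and $|p(y)/p_0-1|\le C|y-x|/x$ for $|y-x|\le x/2$. The remaining range is negligible by (38).

Now $K_p(\cdot,x)=\sqrt{p/p_0}\,K_0-\sqrt{p_0p}\,\varphi$, and $\varphi(x)^2\le R_p(x,x)Q(\varphi)$. The first relation bounds the $L^2$ distance to $K_0$. The second gives $|K_p(x,x)-K_0(x)|\le\sqrt{K_p(x,x)}\,O^*(1/x)$. Together with (38) we get

$$
\|K_p(\cdot,x)-K_0\|_2+|K_p(x,x)-K_0(x)|=O^*(1/x).\tag{39}
$$

It remains to evaluate $K_0(x)=\int\sigma\mathcal J(kx)^2dk$ and $\|K_0\|_2^2=\int\sigma^2\mathcal J(kx)^2dk$. We insert

$$
\pi\mathcal J(t)^2=1+\sin(2t-\nu\pi)+O\big(1/(1+t)\big).
$$

The oscillating term contributes $O(1/x)$, because $\sigma$ is monotonic. For the spectral density this gives

$$
K_p(x,x)=\frac1\pi\int_0^\infty\frac{dk}{1+e^{k^2}/p(x)}+O^*(1/x)\ \sim\ \frac1\pi\sqrt{2N_f\log x}.\tag{40}
$$

The density of (26) is bounded. The new kernel is therefore not a finite-temperature Bessel kernel of any index. In particular, a massless flavor cannot be traded for a unit of topological charge, as it can in the chGUE.

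The variance of the number of eigenvalues in $(0,X)$ is

$$
\Sigma_2=\int_0^Xdx\Big[K_p(x,x)-\int_0^XK_p(x,y)^2dy\Big].
$$

By (38) and (39) the inner integral equals $\|K_0\|_2^2+O^*(1/x)+O^*((1+X-x)^{-2})$. Hence

$$
\Sigma_2=\frac1\pi\int_0^Xdx\int_0^\infty dk\,\sigma(1-\sigma)+O^*(1).\tag{41}
$$

For large $x$ the integral over $k$ is asymptotic to $1/(2\sqrt{\log p(x)})$. By (40) the mean number of eigenvalues in $(0,X)$ is $L\sim X\sqrt{2N_f\log X}/\pi$. Taking first $n\to\infty$ and then $L\to\infty$, we obtain

$$
\boxed{\ \Sigma_2(L)\sim\frac{L}{4N_f\log L}.\ }\tag{42}
$$

This law is independent of $z$, $\nu$ and the masses. The local slope is asymptotically $1/(2\log p(x))$. Inserting the quenched value $\log p\approx2/h$ in this expression gives the slope $h/4$ of [7].

## 7. Conclusions

We have determined the microscopic limit of the critical chiral unitary ensemble with dynamical quarks throughout the range (7). The quenched solution of [7] is recovered as the case of a constant polynomial $p$, and is shown to hold for the matrix ensemble of fixed size.

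Light quarks change the model qualitatively. The fermion determinant acts as a logarithmic potential, and a compressible spectrum responds to it over all scales between $1/n$ and $1$. The relevant coupling is therefore $N_fh\log n$. The condensate vanishes as a square root when this coupling reaches one, and at the same point the statistics of the smallest eigenvalues change from chGUE to Poisson. In the critical window the Fermi factor of the quenched kernel is replaced by the Green's function of (25), and the linear number variance is reduced by a logarithm.

The coincidence of chiral restoration with the onset of Poisson statistics resembles the scenario suggested for QCD in [4,5]. Our results concern only the eigenvalues of the model (1), and we have not addressed the eigenvectors or the other Dyson classes. Whether the kernel (24) describes lattice Dirac spectra near the chiral transition remains open.
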